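\documentclass[11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{times}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rc}{\mathcal{R}}
\newcommand{\tru}[1]{{\color{blue}#1}}
\newcommand{\dev}[1]{{\color{red}#1}}

\title{A Short Proof of the Incentive Bound for\\ Dynamic Dominant Resource Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dynamic Dominant Resource Fairness (Dynamic DRF) divides several resources among users whose needs change over time, keeping their cumulative allocations as equal as it can. Users can profit from lying to this mechanism. Fikioris, Agarwal, and Tardos proved that, when everyone needs some of every resource, a lie multiplies a user's utility by at most $1+\rho$, where $\rho$ compares her weighted resource requirements with those of the others, and that this factor is tight. Their proof first converts an arbitrary lie, one epoch at a time, into an under-report of demand, and then analyzes under-reports. We show that no conversion is needed: one short induction, carried out on utilities in place of allocations, handles all lies at once. It also proves more, namely that a user's net gain is at most $\rho$ times the utility she gives up along the way. The $1+\rho$ bound follows in one line, and the fact that over-reporting demand and misreporting ratios are useless follows in a few more. We also verify tightness on an instance with four users, two resources, and two epochs.
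\end{abstract}

\section{Introduction}

A shared computer system has to decide repeatedly how much CPU, memory, and storage each of its users receives. A standard answer is \textit{dominant resource fairness} (DRF)~\cite{GZH11}, which applies max-min fairness to the share that each user gets of the resource she needs most. DRF is incentive compatible, but it has no memory: when demands vary, a user who has been idle for a long time is treated exactly like one who has always been busy.

Fikioris, Agarwal, and Tardos~\cite{FAT21} study \textit{Dynamic DRF}, which applies max-min fairness to cumulative allocations. Memory makes this mechanism manipulable, since a user who declines resources now is favored later. The main theorem of~\cite{FAT21} determines how much manipulation can achieve. If all users need all resources, then user $i$ can multiply her utility by at most $1+\rho_i$, for a parameter $\rho_i$ defined in \eqref{eq:rho} below, and no smaller factor is valid.

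Much of their proof deals with the fact that a lying user may be allocated resources that she cannot use. Their inductive bound compares \emph{allocations}, and it applies only to a user who reports her true resource ratios and at most her true demand. To reach arbitrary lies, they take the last epoch with any other kind of report, rewrite that report, and use the inductive bound to control the effect on all later epochs. They repeat this backwards in time, and finally apply the inductive bound once more to the rewritten strategy.

\medskip
\noindent\textbf{Our Contribution.}
We give a direct proof, in the full model of~\cite{FAT21}: weighted users, time-varying demands and ratios, any guaranteed fraction $\alpha\in[0,1]$ of the fair share, and arbitrary misreports. The idea is to compare \emph{utilities}. The mechanism holds wasted resources against the liar, while her utility ignores them, so waste only adds slack to the inequalities we need. There is then no reason to treat different kinds of lies differently.
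\begin{itemize}
    \item Our only induction is Lemma~\ref{lem:main}. It bounds the gain of every user, under any deviation of user $1$, by the utility that user $1$ has given up so far. She cannot give up more than she would have had, and this is the $1+\rho_1$ bound (Theorem~\ref{thm:upper}).

    \item The reduction to under-reporting, a prerequisite in~\cite{FAT21}, becomes a consequence (Theorem~\ref{thm:under}). It is the case of Lemma~\ref{lem:main} in which nothing is given up.

    \item We prove tightness (Theorem~\ref{thm:lower}) with a smaller version of the instance of~\cite{FAT21}. It has four users and fixed capacities, and it treats every $\alpha$ directly.
\end{itemize}
The proofs use no outside results.

\subsection{Related Work}

The closest work is~\cite{FAT21}, which contains the only earlier proof that we know of. Theorems~\ref{thm:upper}, \ref{thm:under}, and~\ref{thm:lower} are their Theorems 4.6, 4.4, and 4.7, and several of our ingredients are theirs as well. The pairwise exchange argument appears in their Lemma 4.2, and is a form of the classical bottleneck property of max-min fairness~\cite{BG92}. Bounding the weighted gains of all users simultaneously, and counting the use of one resource, come from their Lemma 4.3. Replacing a report by a request for the utility it yielded is the step of their Lemma 4.5. What is new here is the invariant of Lemma~\ref{lem:main}, which holds for unrestricted deviations. It removes their Lemma 4.5 and the backward induction from the argument altogether, and it charges only the utility actually lost in an epoch, where their Lemma 4.3 charges the whole truthful allocation. We do not revisit their results for a single resource.

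DRF was introduced by Ghodsi et al.~\cite{GZH11}, and Parkes, Procaccia, and Shah~\cite{PPS12} analyzed it with weights and zero ratios. Kash, Procaccia, and Shah~\cite{KPS14} use the name Dynamic DRF for a different mechanism, in which users with fixed needs arrive over time. For one resource, Freeman et al.~\cite{FZCL18} showed that max-min fairness on cumulative allocations is manipulable. Vuppalapati et al.~\cite{VFA23} and Zahedi and Freeman~\cite{ZF26} study credit-based mechanisms for that setting.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$. There are $n\ge2$ users with weights $w_1,\dots,w_n>0$, and $m$ resources. In each of the epochs $1,\dots,T$, an amount $\Rc>0$ of every resource is available.

A vector $x$ is \textit{fairer} than a vector $y$ if, once both are sorted in increasing order, $x$ is lexicographically larger. We only need the following test:
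\begin{equation}\label{eq:lex}
    \text{if $x$ and $y$ agree outside a nonempty set $D$ and } \min_{k\in D}x_k>\min_{k\in D}y_k, \text{ then $x$ is fairer than $y$.}
\end{equation}
Indeed, the two vectors have the same entries below $\min_{k\in D}y_k$, and $y$ has more entries equal to this value.

\section{Incentives with Multiple Resources}\label{sec:mult}

\noindent\textbf{Notation and Utilities.}
In epoch $t$, user $k$ has a \textit{demand} $d_k^t\in[0,\infty]$ and \textit{ratios} $a_{kq}^t\ge 0$ for $q\in[m]$, normalized so that $\max_q a_{kq}^t=1$. If she receives an amount $x_q$ of each resource $q$, her utility in that epoch is
\[
    u_k^t=\min\Big\{d_k^t,\ \min_{q:\,a_{kq}^t>0}\frac{x_q}{a_{kq}^t}\Big\},
\]
and her total utility is $U_k^t=\sum_{\tau\le t}u_k^\tau$.

\paragraph{The mechanism}
Fix $\alpha\in[0,1]$ and let $s_k=\alpha\Rc w_k/\sum_j w_j$ be the guaranteed share of user $k$. In each epoch the users report demands and normalized ratios. Given reports $d_k^t$ and $a_{kq}^t$, Dynamic DRF chooses \textit{allocations} $r_k^t$ and gives user $k$ an amount $a_{kq}^tr_k^t$ of each resource $q$. The allocations are \textit{feasible} if
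\[
    \min\{d_k^t,s_k\}\le r_k^t\le d_k^t \quad\text{for all } k,
    \qquad\text{and}\qquad
    \sum_k a_{kq}^tr_k^t\le\Rc \quad\text{for all } q.
\]
Let $R_k^t=\sum_{\tau\le t}r_k^\tau$. Among the feasible allocations, which form a nonempty compact set, the mechanism picks one that makes the vector $(R_k^t/w_k)_{k\in[n]}$ fairest. We call a user \textit{unsatisfied} if her allocation is below her reported demand, and a resource \textit{saturated} if its constraint is tight.

\paragraph{Deviations}
Without loss of generality, user $1$ is the one who deviates. From now on $d$ and $a$ are the true demands and ratios, and $r,R,u,U$ describe the \textit{truthful outcome}. In the \textit{deviating outcome}, user $1$ makes arbitrary reports, possibly with zero ratios, and the others remain truthful. We write $\hat d,\hat a$ for the reports in this outcome and $\hat r,\hat R,\hat u,\hat U$ for the resulting allocations and true utilities.

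A truthful user's utility equals her allocation, so $u_k^t=r_k^t$ for all $k$, and $\hat u_k^t=\hat r_k^t$ for $k\ne1$. Moreover, every user $k$, including user $1$, satisfies
\begin{equation}\label{eq:util}
    \hat u_k^t\le d_k^t,
    \qquad
    a_{kq}^t\hat u_k^t\le\hat a_{kq}^t\hat r_k^t\quad\text{for all }q,
    \qquad
    \hat u_k^t\le\hat r_k^t.
\end{equation}
The first two inequalities come from the definition of utility. The third follows from the second by choosing $q$ with $a_{kq}^t=1$.

\subsection{Bounds for positive ratios}

As in~\cite{FAT21}, we assume that all true ratios are positive, and we define
\begin{equation}\label{eq:rho}
    \rho_i=\max_{k\ne i,\,q,\,t}\ \frac{w_ia_{iq}^t}{w_ka_{kq}^t}.
\end{equation}

\paragraph{Upper bound}
We begin with all that we need to know about the mechanism. It concerns one epoch of one outcome.

\begin{lemma}\label{lem:fair}
    For any reports, if user $i$ is unsatisfied in epoch $t$, then
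    \begin{enumerate}[label=(\alph*),nosep]
        \item $r_i^t\ge s_i$;
        \item some resource is saturated in epoch $t$;
        \item $R_j^t/w_j\le R_i^t/w_i$ for every user $j$ who has $r_j^t>s_j$ and reports positive ratios in epoch $t$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Part (a) is the feasibility constraint of user $i$. If (b) failed, we could raise $r_i^t$ slightly. If (c) failed, we could lower $r_j^t$ by a small $\theta>0$ and raise $r_i^t$ by $\theta$ times the smallest ratio that $j$ reports. Either change is feasible, and fairer by \eqref{eq:lex}.
\end{proof}

The next lemma is the core of the paper. It compares the weighted \textit{gain} of each user with a \textit{budget} that grows only when user $1$ gives up utility:
\[
    G_i^t=\frac{\hat U_i^t-U_i^t}{w_i},
    \qquad\qquad
    B^t=\frac{\rho_1}{w_1}\sum_{\tau\le t}\big(u_1^\tau-\hat u_1^\tau\big)^+.
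\]

\begin{lemma}\label{lem:main}
    For every deviation of user $1$, every user $i$, and every epoch $t$, we have $G_i^t\le B^t$.
\end{lemma}

A user who gains in some epoch does so at someone's expense. If that is a truthful user, fairness keeps the winner's total gain at or below the loser's, which has just decreased. Otherwise it is user $1$, and the budget grows to cover the gain.

\begin{proof}
    We use induction on $t$; both sides are $0$ for $t=0$. Fix $t\ge1$ and $i$, and omit the superscript $t$ from $a,d,r,u$ and their hatted versions. If $\hat u_i\le u_i$, then $G_i^t\le G_i^{t-1}\le B^{t-1}\le B^t$. So assume that $\hat u_i>u_i=r_i$. By \eqref{eq:util} we have $r_i<\hat r_i$ and $r_i<d_i$, so $i$ is unsatisfied in the truthful outcome.

    \medskip\noindent
    \textit{Case 1: $\hat r_j<r_j$ for some $j\ne1$.}
    Then $j$ is unsatisfied in the deviating outcome. Lemma~\ref{lem:fair}(a) gives $\hat r_i>r_i\ge s_i$ and $r_j>\hat r_j\ge s_j$. The ratios of $j$ are positive, and so are the ratios $\hat a_{iq}$, by \eqref{eq:util} and $\hat u_i>0$. Applying Lemma~\ref{lem:fair}(c) once in each outcome, we get $R_j^t/w_j\le R_i^t/w_i$ and $\hat R_i^t/w_i\le\hat R_j^t/w_j$. Since $\hat U_i^t\le \hat R_i^t$,
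    \[
        G_i^t\;\le\;\frac{\hat R_i^t-R_i^t}{w_i}\;\le\;\frac{\hat R_j^t-R_j^t}{w_j}\;=\;G_j^t\;<\;G_j^{t-1}\;\le\;B^{t-1}\;\le\;B^t.
    \]

    \noindent
    \textit{Case 2: $\hat r_j\ge r_j$ for all $j\ne1$.}
    By Lemma~\ref{lem:fair}(b), some resource $q$ is saturated in the truthful outcome. By \eqref{eq:util},
    \[
        \sum_k a_{kq}(\hat u_k-u_k)\;\le\;\sum_k\hat a_{kq}\hat r_k-\Rc\;\le\;0.
    \]
    On the left, the term $k=i$ is positive, and only the term $k=1$ can be negative. Hence $i\ne1$ and $a_{iq}(\hat u_i-u_i)\le a_{1q}(u_1-\hat u_1)$. Dividing by $w_ia_{iq}$ and using \eqref{eq:rho},
    \[
        G_i^t\;\le\;G_i^{t-1}+\frac{\rho_1}{w_1}(u_1-\hat u_1)^+\;\le\;B^t. \qedhere
    \]
\end{proof}

The main theorem is now immediate.

\begin{theorem}\label{thm:upper}
    Suppose that all true ratios are positive. For any weights and any $\alpha\in[0,1]$, every misreport of demands and ratios by a user $i$ satisfies $\hat U_i^t\le(1+\rho_i)\,U_i^t$ in every epoch $t$.
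\end{theorem}

\begin{proof}
    Take $i=1$. Lemma~\ref{lem:main} gives $\hat U_1^t-U_1^t\le\rho_1\sum_{\tau\le t}(u_1^\tau-\hat u_1^\tau)^+\le\rho_1U_1^t$.
\end{proof}

The same lemma shows that the only useful lie is to ask for less.

\begin{theorem}\label{thm:under}
    Suppose that all true ratios are positive, and fix any deviation of user $1$. If she instead reports her true ratios and the demand $\hat u_1^t\le d_1^t$ in each epoch $t$, her utility in each epoch is again $\hat u_1^t$. So over-reporting demand and misreporting ratios achieve nothing that under-reporting cannot.
\end{theorem}

\begin{proof}
    Consider the instance in which her true demands are lowered to $\hat u_1^t$. There the given deviation still yields utilities $\hat u_1^t$, and the new reports are truthful. They give her allocations $\bar r_1^t\le\hat u_1^t$, so the budget in this instance is always $0$. Lemma~\ref{lem:main} gives $\sum_t\hat u_1^t\le\sum_t\bar r_1^t$, which forces $\bar r_1^t=\hat u_1^t$ for all $t$. Since her reported ratios are true and $\bar r_1^t\le d_1^t$, these allocations are also her utilities in the original instance.
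\end{proof}

\paragraph{Lower bound}
The factor $1+\rho_1$ cannot be improved, even with two resources and ratios that never change.

\begin{theorem}\label{thm:lower}
    Let $\epsilon\in(0,1)$, $w_1,w_2>0$, $\alpha\in[0,1]$, and $\gamma<1+\frac{w_1}{\epsilon w_2}$. There is an instance with four users, two resources, two epochs, and constant positive ratios, in which users $1$ and $2$ have weights $w_1$ and $w_2$, $\rho_1=\frac{w_1}{\epsilon w_2}$, and user $1$ obtains $\hat U_1^2>\gamma U_1^2$ by under-reporting her demand.
\end{theorem}

The instance follows the two cases of Lemma~\ref{lem:main}. In the first epoch, user $1$ gives up a scarce resource of which user $2$ needs little, so user $2$ gains the whole budget. In the second, the scarce resource is one of which user $1$ needs almost nothing, so she catches up with user $2$ almost for free. Two users of very large weight determine which resource is scarce. The verification is in Appendix~\ref{sec:app}.

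As in the proof in~\cite{FAT21}, the factor is reached only in the limit. This is unavoidable when $U_1^t>0$: the last epoch in which $\hat u_1>u_1$, if there is one, falls under Case 1 above, where the inequality is strict.

\appendix
\section{Deferred Proof of Section \ref{sec:mult}}\label{sec:app}

We use the ratios and the two-epoch plan of~\cite{FAT21}, with one heavy user in place of each of their two large groups. The heavy users also make the guarantees of users $1$ and $2$ slack, so no reduction to $\alpha=0$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
    Let $\rho=w_1/(\epsilon w_2)$, take $\delta\in(0,1)$, and set
    \[
        L=1+\rho+\delta,\qquad
        c_1=w_1+\epsilon w_2,\qquad
        c_2=\delta(Lw_1+w_2),\qquad
        \eta=\frac{c_2}{\delta w_1+w_2}\ \ge\ \delta.
    \]
    The instance is given in Table~\ref{tab:lower}. Choose $\Rc$ so large that, in each of the four colored columns, the entries of users $1$ and $2$ sum to at most $(1-\epsilon)\Rc$. Then choose $W\ge\max\{w_2,\Rc/\delta\}$. Every user other than user $1$ has weight at least $w_2$ and ratios at least $\epsilon$, so $\rho_1\le\rho$, and user $2$ and resource $1$ give equality.

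    \begin{table}[h]
    \centering
    \renewcommand{\arraystretch}{1.2}
    \begin{tabular}{c||c|c||ccc|ccc}
        User & Weight & Ratios & \multicolumn{3}{c|}{Epoch 1} & \multicolumn{3}{c}{Epoch 2}\\\hline
        $1$ & $w_1$ & $(1,\delta)$
            & $\infty$ & $\tru{w_1}$ & $\dev{0}$
            & $\infty$ & $\tru{\eta w_1}$ & $\dev{Lw_1}$\\
        $2$ & $w_2$ & $(\epsilon,1)$
            & $\infty$ & $\tru{w_2}$ & $\dev{(1+\rho)w_2}$
            & $\infty$ & $\tru{\eta w_2}$ & $\dev{\delta w_2}$\\
        $3$ & $W$ & $(1,\epsilon)$
            & $\Rc-c_1$ & $\tru{\Rc-c_1}$ & $\dev{\Rc-c_1}$
            & $0$ & $\tru{0}$ & $\dev{0}$\\
        $4$ & $W$ & $(\epsilon,1)$
            & $0$ & $\tru{0}$ & $\dev{0}$
            & $\Rc-c_2$ & $\tru{\Rc-c_2}$ & $\dev{\Rc-c_2}$
    \end{tabular}
    \caption{Each epoch lists the true demands (black), the truthful allocations (blue), and the allocations when user $1$ reports demand $0$ in epoch $1$ (red).}
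    \label{tab:lower}
    \end{table}

    We check that each colored column is the one chosen by Dynamic DRF.
    \begin{itemize}
        \item \textit{It is feasible and saturates a resource.} In epoch $t$, users $1$ and $2$ together use exactly $c_t$ of resource $t$ in both outcomes. Hence $c_t<\Rc$, and resource $t$ is saturated. At most $(1-\epsilon)\Rc+\epsilon\Rc$ of the other resource is used. Each user either gets her reported demand, or is a user $k\in\{1,2\}$ who gets at least $\delta w_k\ge\Rc w_k/W\ge s_k$.

        \item \textit{Every unsatisfied user has the largest weighted total $R_k^t/w_k$.} In the truthful outcome these users are $1$ and $2$, both at $1$ after epoch $1$ and both at $1+\eta$ after epoch $2$. In the deviating outcome they are user $2$, at $1+\rho$ after epoch $1$, and users $1$ and $2$, both at $L$ after epoch $2$. All other weighted totals are at most $\Rc/W<1$.
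    \end{itemize}
    Now consider any other feasible allocation for the same epoch. It lowers some user, because everyone uses the saturated resource, and it can raise only users with the largest weighted total. So the smallest weighted total among the changed users strictly decreases, and by \eqref{eq:lex} the column in the table is fairer.

    Therefore
    \[
        \frac{\hat U_1^2}{U_1^2}=\frac{1+\rho+\delta}{1+\eta}.
    \]
    As $\delta\to0$ we have $\eta\to0$, so this ratio exceeds $\gamma$ for small enough $\delta$.
\end{proof}

Large weights are only a convenience. Take $W=Nw_2$ for an integer $N$, and split each of users $3$ and $4$ into $N$ users of weight $w_2$ who divide her demand equally. All the checks above are unchanged. Taking $w_1=w_2$ then shows that the bound is also tight when all weights are equal.

\end{document}
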